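\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Img}{\mathsf{Im}}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\kHom}{\mathit{Hom}}
\newcommand{\kExt}{\mathit{Ext}}
\newcommand{\kEnd}{\mathit{End}}
\newcommand{\Md}{\text{-}\mathsf{Mod}}
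\newcommand{\md}{\text{-}\mathsf{mod}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\bO}{\bar{\mathcal O}}
\def\kA{\mathcal A} \def\kB{\mathcal B} \def\kE{\mathcal E}
\def\kF{\mathcal F} \def\kH{\mathcal H} \def\kI{\mathcal I}
\def\kJ{\mathcal J} \def\kK{\mathcal K} \def\kO{\mathcal O}
\def\kQ{\mathcal Q} \def\kR{\mathcal R} \def\kS{\mathcal S}
\def\sF{\mathsf F} \def\sG{\mathsf G} \def\sH{\mathsf H}
\def\sI{\mathsf I} \def\sL{\mathsf L} \def\sR{\mathsf R}
\def\tF{\tilde{\mathsf F}} \def\tG{\tilde{\mathsf G}} \def\tH{\tilde{\mathsf H}}

\title{Singular curves and flags of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burban, Drozd and Gavran that K\"onig's sheaf of orders is a categorical resolution of a reduced curve, glued from the normalization and a quasi--hereditary artinian ring. The rows of this order are nested, so every module has a two--term resolution by flags of sheaves. This one observation yields the global dimension, the heredity chain and the recollement.

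The proof treats affine and projective curves together and gives the bound $n+1$ for the global dimension in place of $2n$, where $n$ is the level of the curve. The applications to Rouquier dimension and to tilting on rational curves are also reproved.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a singular reduced excellent curve and $\nu\colon\tX\to X$ its normalization. Building on \cite{koe} and \cite{bd}, Burban, Drozd and Gavran \cite{bdg} attached to $X$ an integer $n\ge1$ (the \emph{level}), a sheaf of orders $\kA$ (\emph{K\"onig's order}) and an artinian quotient $Q$ of $\kA$. We prove the following statements about the ringed space $\bbX=(X,\kA)$.

\medskip\noindent
1.~The global dimension of $\Qcoh(\bbX)$ and of $\Coh(\bbX)$ is at most $n+1$. The ring $Q$ is quasi--hereditary and depends only on the completed local rings of the singular points (Theorems \ref{T:gldim} and \ref{T:qh}).

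\medskip\noindent
2.~The derived category of $\bbX$ is a categorical resolution of $X$, which is weakly crepant when $X$ is Gorenstein (Theorem \ref{T:main}).

\medskip\noindent
3.~This category, bounded or unbounded, is a recollement of the derived categories of $Q$ and of $\tX$ (Theorem \ref{T:main}).

\medskip\noindent
4.~If $D^b(\Coh(\tX))$ is generated in $m$ steps, then $D^b(\Coh(X))$ is generated in $n+m$ steps, and also in $d+m+1$ steps, where $d=\gldim(Q)$ (Theorem \ref{T:rouquier}).

\medskip\noindent
5.~If $X$ is projective and rational, then $\bbX$ is derived equivalent to a finite dimensional quasi--hereditary algebra of global dimension at most $d+2$ (Theorem \ref{T:tilting}).

\medskip
Statements 1--3, with $2n$ in place of $n+1$, are the main result of \cite{bdg} (Theorems 2.6, 3.2, 6.3 and 6.5 there). Statements 4 and 5 give \cite[Theorems 7.1 and 7.4]{bdg}.

The original proof writes out a chain of ideals of $\kA$ and shows that its factors are projective on both sides over the corresponding quotient rings. It then uses the bound of Dlab and Ringel for quasi--hereditary rings and four results from the theory of minors \cite{minors}: a change--of--rings estimate, a local--to--global theorem for the global dimension, a recollement theorem going back to \cite{cps}, and a criterion for weak crepancy.

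None of these is needed here. Call an $\kA$--module a \emph{flag} if the matrix units just above the diagonal embed each of its components in the preceding one. The order itself is a flag, and so is any submodule of a flag. Hence every module has a resolution by two flags. On flags, reduction modulo the ideals of the chain is given by the explicit formula \eqref{E:key}. The global dimension, the quasi--heredity and the recollement each follow from this formula, directly on $X$ and independently of one another.

For complete local rings the bound $n+1$ is due to Leuschke \cite{leu}, and the induction by which we obtain it comes from work of Iyama \cite{iy} and Ringel \cite{rin}. Remark \ref{R:credit} gives the details.

\medskip\noindent
\emph{Conventions}. Throughout, $X$ is a reduced excellent Noetherian scheme of dimension one which is not regular and has an ample invertible sheaf. This covers both the affine and the projective setting of \cite{bdg}. Modules are quasi--coherent left modules. An exact functor and its derived functor have the same name. We use the following generalities.

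\begin{itemize}
\item[(D1)] Let $\Phi$ be an additive functor between abelian categories. Suppose that a class of complexes is closed under shifts and cones, that every complex receives a quasi--isomorphism from a member, and that $\Phi$ keeps acyclic members acyclic. Then $\sL\Phi$ exists and is computed termwise on this class. The dual holds for right derived functors. If $\Phi$ is left adjoint to $\Psi$, and $\sL\Phi$ and $\sR\Psi$ exist in this way, then $\sL\Phi$ is left adjoint to $\sR\Psi$ \cite[Chapter ``Derived Categories'']{st}.
\item[(D2)] Complexes in $\Qcoh(X)$ have K--flat and K--injective resolutions \cite{sp,ajs}. Perfect complexes on $X$ are represented by bounded complexes of vector bundles \cite[2.3.1]{tt}.
\item[(D3)] Let a triangle functor $G$ have a fully faithful left adjoint $F$ and a fully faithful right adjoint $H$. Then its source is a recollement of $\Ker G$ and its target, with semi--orthogonal decompositions $\langle\Ker G,\Img F\rangle$ and $\langle\Img H,\Ker G\rangle$. The adjoints of the inclusion of $\Ker G$ send $N$ to the cone of $FGN\to N$ and to the cocone of $N\to HGN$ \cite[Section 1.4]{bbd}.
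\item[(D4)] The categories $\Qcoh$ below are locally Noetherian. Hence $D^b(\Coh)$ is the full subcategory of $D(\Qcoh)$ of complexes with bounded coherent cohomology, and $\Coh$ and $\Qcoh$ have the same global dimension.
\end{itemize}

\section{Flag description of K\"onig's order}

Let $\kO=\kO_X$, let $\kK$ be the sheaf of rational functions, and let $\tO=\nu_*\kO_{\tX}\subset\kK$. By excellence $\tO$ is coherent, so $\tO/\kO$ has finite length. We identify $\tO$--modules with sheaves on $\tX$. For $\kE,\kF\subset\kK$, write $(\kF:\kE)$ for the sheaf of those $a\in\kK$ with $a\kE\subset\kF$.

Starting from $\kO_1=\kO$, let $\kI_k\subset\kO_k$ be the ideal of the reduced singular locus $Z_k$ of $\Spec(\kO_k)$, and put
$$
\kO_{k+1}=(\kI_k:\kI_k)\cong\kEnd_X(\kI_k).
$$
We write $Z=Z_1$. The first lemma is the classical criterion of Grauert and Remmert.

\begin{lemma}\label{L:chain}
We have $\kO_k\subseteq\kO_{k+1}\subseteq\tO$ and $(\kO_k:\kO_{k+1})=\kI_k$.
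\end{lemma}

\begin{proof}
This is clear at the regular points of $\Spec(\kO_k)$. Let $(R,\mathfrak m)$ be the local ring of a singular point. The ring $R'=(\mathfrak m:\mathfrak m)$ is integral over $R$, since $\mathfrak m$ is faithful and finitely generated. As $\mathfrak m$ is not invertible, $\mathfrak m(R:\mathfrak m)\subset\mathfrak m$, so $R'=(R:\mathfrak m)$. If $a\in\mathfrak m$ is a non--zero--divisor and $b$ represents a non--zero element of the socle of $R/aR$, then $b/a\in R'\setminus R$. Thus $(R:R')$ is a proper ideal containing $\mathfrak m$.
\end{proof}

So the chain grows strictly until it reaches $\tO$. The \emph{level} of $X$ is the least $n$ with $\kO_{n+1}=\tO$. For $k\le n$, the sheaf $\bO_k=\kO_k/\kI_k$ is supported on $Z$ and amounts to a finite product of fields.

\begin{definition}[\cite{bdg}]
\emph{K\"onig's order} is $\kA=\kEnd_X(\kO_1\oplus\dots\oplus\kO_{n+1})^{\mathrm{op}}$. Explicitly, it is the subring of $\mathit{Mat}_{n+1}(\kK)$ with entries $\kA_{ij}=(\kO_j:\kO_i)$.
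\end{definition}

For $i\le j$ we have $\kA_{ij}=\kO_j$, so the matrix unit $e_{ij}$ is a global section of $\kA$. Put $e_i=e_{ii}$ and
$$
\kJ_k=\sum_{j>k}\kA e_j\kA,\qquad \kQ_k=\kA/\kJ_k\qquad(0\le k\le n+1).
$$
Thus $\kQ_0=0$ and $\kQ_{n+1}=\kA$. We set $\kJ=\kJ_n$ and $Q=\Gamma(X,\kQ_n)$. An $\kA$--module $N$ has \emph{components} $N_i=e_iN$, and we write $N=(N_1,\dots,N_{n+1})$. It is a $\kQ_k$--module exactly when $N_j=0$ for all $j>k$.

\begin{definition}
An $\kA$--module $N$ is a \emph{flag} if all the maps $e_{k,k+1}\colon N_{k+1}\to N_k$ are injective. We then regard them as inclusions $N_1\supseteq N_2\supseteq\dots\supseteq N_{n+1}$.
\end{definition}

Submodules and direct sums of flags are flags. The module $\kA$ is a flag, because left multiplication by $e_{k,k+1}$ merely moves a row up. Its components are the rows
$$
\kR_1\supseteq\kR_2\supseteq\dots\supseteq\kR_{n+1},\qquad \kR_i=e_i\kA\subset\kK^{\oplus(n+1)}.
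$$

\begin{proposition}\label{P:flags}
Let $1\le k\le n$.
\begin{enumerate}
\item For every flag $N$,
\begin{equation}\label{E:key}
N/\kJ_kN=\bigl(N_1/N_{k+1},\ \dots,\ N_k/N_{k+1},\ 0,\ \dots,\ 0\bigr).
\end{equation}
\item Every complex of $\kA$--modules receives a quasi--isomorphism from a complex of flags. For a bounded complex of coherent modules the latter can be taken bounded and coherent. For a single module it can be taken in degrees $-1$ and $0$.
\item The functor $N\mapsto N/\kJ_kN$ keeps acyclic complexes of flags acyclic. Hence it and its components have left derived functors, computed on complexes of flags.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $i\le k<j$ we have $e_i\kA e_j=\kO_je_{ij}=e_{i,k+1}\kA e_j$. Therefore $e_i\kJ_kN=e_{i,k+1}N_{k+1}$. For $i>k$ we have $e_i\in\kJ_k$.

(2) As an $\kO$--module, an $\kA$--module is a quotient of a direct sum $\kE$ of invertible sheaves, finite in the coherent case. So it is a quotient of the flag $\kA\otimes_\kO\kE$, and the kernel is again a flag. Given a complex $N$, choose such epimorphisms $P^p\to N^p$. Let $C$ be the direct sum of the complexes $P^p\xrightarrow{\,1\,}P^p$ placed in degrees $p$ and $p+1$. The induced map $C\to N$ is termwise surjective, and its kernel $C'$ consists of flags. The cone of $C'\to C$ is the required resolution.

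(3) The cycles of a complex of flags are flags. By \eqref{E:key} and the snake lemma, the functor is exact on short exact sequences of flags. Now apply (D1).
\end{proof}

By Lemma \ref{L:chain}, the $k$-th column of $\kA$ is the flag $(\kO_k,\dots,\kO_k,\kI_k,\dots)$, with $\kI_k$ in place $k+1$. So \eqref{E:key} gives
\begin{equation}\label{E:column}
\kQ_ke_k=(\bO_k,\dots,\bO_k,0,\dots,0),\qquad e_k\kQ_ke_k=\bO_k.
\end{equation}
In particular, the step $N_k/N_{k+1}$ of any flag is an $\bO_k$--module. With the convention $\bO_{n+1}=\tO$, formula \eqref{E:column} also holds for $k=n+1$.

For all $1\le k\le n+1$, the coherent $\bO_k$--module $e_k\kQ_k$ is locally projective. Indeed, $\bO_k$ is semi--simple for $k\le n$, and $e_{n+1}\kA$ is torsion free on the regular curve $\tX$.

\begin{theorem}\label{T:gldim}
Every $\kQ_k$--module has injective dimension at most $k$ in $\Qcoh(\bbX)$. In particular,
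$$
\gldim\bigl(\Coh(\bbX)\bigr)=\gldim\bigl(\Qcoh(\bbX)\bigr)\le n+1\le 2n.
$$
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $1\le k\le n+1$. The functor
$$
\Phi(L)=e_k(L/\kJ_kL)=e_k\kQ_k\otimes_\kA L
$$
from $\kA$--modules to $\bO_k$--modules has the exact right adjoint $\Psi=\kHom_{\bO_k}(e_k\kQ_k,-)$. By (D1), for an $\kA$--module $L$ and an $\bO_k$--module $V$,
$$
\Ext^p_\bbX(L,\Psi V)\cong\Hom\bigl(\sL\Phi(L),V[p]\bigr).
$$
This vanishes for $p\ge2$. For $k\le n$ the reason is that $\bO_k$ is semi--simple and $\sL\Phi(L)$ lies in degrees $-1$ and $0$ by Proposition \ref{P:flags}. For $k=n+1$ the reason is that $\Phi$ is exact and $\Qcoh(\tX)$ is hereditary. So $\Psi V$ has injective dimension at most one.

Now let $N$ be a $\kQ_k$--module, and complete the unit of the adjunction to an exact sequence
$$
0\longrightarrow N'\longrightarrow N\longrightarrow\Psi\Phi N\longrightarrow N''\longrightarrow0.
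$$
The $j$-th component of the unit is the map $N_j\to\kHom_{\bO_k}(e_k\kQ_ke_j,N_k)$. For $j>k$ both sides are zero, and for $j=k$ it is bijective by \eqref{E:column}. Hence $N'$ and $N''$ are $\kQ_{k-1}$--modules and have injective dimension at most $k-1$. It follows that $N/N'$, and then $N$, has injective dimension at most $k$.
\end{proof}

Recall that a \emph{heredity ideal} of an artinian ring $B$ is an ideal $B\varepsilon B$ which is projective as a left module, where $\varepsilon$ is an idempotent with $\varepsilon B\varepsilon$ semi--simple. The ring is \emph{quasi--hereditary} if repeatedly factoring out heredity ideals reduces it to zero \cite{cps,dr}.

\begin{theorem}\label{T:qh}
The sheaf $\kQ_n$ has finite length and is supported on $Z$, so that $\kQ_n$--modules are the same as $Q$--modules. The ring $Q$ is quasi--hereditary. It is the product of the rings attached in the same way to the completions $\widehat\kO_x$, $x\in Z$.
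\end{theorem}

\begin{proof}
Let $1\le k\le n$. By \eqref{E:key}, the rows of $\kQ_k$ are $\kR_i/\kR_{k+1}$ for $i\le k$ and zero otherwise. They are filtered by the coherent $\bO_l$--modules $\kR_l/\kR_{l+1}$, which proves the first claim. We may therefore regard $\kQ_k$ as an artinian ring.

By \eqref{E:column}, the right $\bO_k$--module $\kQ_ke_k$ is free with basis $e_{1k},\dots,e_{kk}$. So the components of the multiplication map
$$
\kQ_ke_k\otimes_{\bO_k}e_k\kQ_k\longrightarrow\kQ_k
$$
are the inclusions $\kR_k/\kR_{k+1}\subseteq\kR_i/\kR_{k+1}$ for $i\le k$, and the map is injective. Its source is a projective $\kQ_k$--module, since $\bO_k$ is semi--simple. Thus its image $\kQ_ke_k\kQ_k$ is a heredity ideal, and the quotient is $\kQ_{k-1}$. Hence $Q$ is quasi--hereditary.

Finally, $Q$ is the product of the stalks of $\kQ_n$. Completion at $x$ is exact, commutes with $\Hom$ of finite modules and does not change modules of finite length. The ring $\widehat\kO_x$ is reduced by excellence, and a local ring of $\Spec(\kO_k)$ is regular if and only if its completion is. By induction on $k$, completion commutes with the formation of $\kI_k$ and $\kO_{k+1}$. It therefore commutes with the formation of $\kA$ and $\kQ_n$.
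\end{proof}

\begin{example}
Let $\kO=\kk[[t^3,t^4]]$, with maximal ideal $\mathfrak m$. Then $\kO_2=\kk[[t^3,t^4,t^5]]$ and $n=2$. The flag of rows is
$$
(\kO,\ \kO_2,\ \tO)\ \supset\ (\mathfrak m,\ \kO_2,\ \tO)\ \supset\ (t^6\tO,\ t^3\tO,\ \tO).
$$
Its steps are $(\kk,0,0)$ and $(\kk t^3\oplus\kk t^4,\kk,0)$. By \eqref{E:key}, the two non--zero rows of $Q$ have dimensions $4$ and $3$.
\end{example}

\begin{remark}\label{R:credit}
Leuschke \cite[Section 1]{leu} proves the bound $n+1$ for complete local rings by constructing successive approximations of torsion free modules. Iyama's rejective chains \cite{iy} give bounds of this kind for artin algebras and for orders over complete discrete valuation rings. Ringel \cite{rin} isolated the underlying principle: if the standard modules of a quasi--hereditary algebra have projective dimension at most one, then the global dimension is at most the number of layers. The last paragraph of the proof of Theorem \ref{T:gldim} is a dual form of that principle, applied to arbitrary sheaves and with $\tX$ as the last layer.

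Modules with injective structure maps are familiar as the $\Delta$--filtered modules over the Auslander algebra of $\kk[T]/(T^n)$, see \cite{bhrr}. Related sheaves of algebras are used for non--reduced schemes in \cite[Section 5]{kl}. The point of the present proof is that such modules resolve all $\kA$--modules. They can therefore replace projective modules, which $\bbX$ lacks when $X$ is projective.
\end{remark}

\section{The categorical resolution and its recollement}

Put $f=e_1$ and $e=e_{n+1}$, so that $f\kA f=\kO$ and $e\kA e=\tO$. Taking the first and the last component gives exact functors
$$
\sG\colon\Qcoh(\bbX)\to\Qcoh(X),\quad N\mapsto N_1,\qquad\quad
\tG\colon\Qcoh(\bbX)\to\Qcoh(\tX),\quad N\mapsto N_{n+1}.
$$
Their left and right adjoints are
$$
\sF=\kA f\otimes_\kO-,\quad \sH=\kHom_\kO(f\kA,-),\qquad
\tF=\kA e\otimes_{\tO}-,\quad \tH=\kHom_{\tO}(e\kA,-).
$$
The functors $\tF$ and $\tH$ are exact, because $\kA e=\tO^{\oplus(n+1)}$ and $e\kA$ are locally free over $\tO$. Let $\sI\colon Q\Md\to\Qcoh(\bbX)$ be the inclusion of the modules with $N_{n+1}=0$. All these functors preserve coherence.

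\begin{theorem}\label{T:main}
On the unbounded derived categories these functors have the following properties.
\begin{enumerate}
\item The pairs $(\sL\sF,\sG)$, $(\sG,\sR\sH)$, $(\tF,\tG)$ and $(\tG,\tH)$ are adjoint. Each of $\sL\sF$, $\sR\sH$, $\tF$, $\tH$ is fully faithful.
\item The functors $\sG$ and $\tG$ induce equivalences
$$
D(\Qcoh(\bbX))/\Ker\sG\simeq D(\Qcoh(X)),\qquad
D(\Qcoh(\bbX))/\Ker\tG\simeq D(\Qcoh(\tX)).
$$
The same holds for $D^b(\Coh)$ and, with Serre quotients, for $\Qcoh$ and $\Coh$.
\item The functor $\sI$ identifies $D(Q\Md)$ with $\Ker\tG$. There is a recollement
$$
\xymatrix@C=4.5em{
D(Q\Md)\ar[r]|-{\,\sI\,} &
D(\Qcoh(\bbX))\ar[r]|-{\,\tG\,}\ar@<-1.6ex>[l]_-{\sI^*}\ar@<1.6ex>[l]^-{\sI^!} &
D(\Qcoh(\tX))\ar@<-1.6ex>[l]_-{\tF}\ar@<1.6ex>[l]^-{\tH}}
$$
with semi--orthogonal decompositions
$$
D(\Qcoh(\bbX))=\langle\Img\sI,\Img\tF\rangle=\langle\Img\tH,\Img\sI\rangle.
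$$
All of this restricts to $D^b(Q\md)$, $D^b(\Coh(\bbX))$ and $D^b(\Coh(\tX))$.
\item The functor $\sL\sF$ embeds $\Perf(X)$ in $D^b(\Coh(\bbX))$, and $\sG\circ\sL\sF\cong\mathsf{Id}$. Since $\bbX$ has finite global dimension, it is a categorical resolution of $X$.
\item The restrictions of $\sL\sF$ and $\sR\sH$ to $\Perf(X)$ are isomorphic if and only if $X$ is Gorenstein. In that case the resolution is weakly crepant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The derived functors exist and are adjoint by (D1) and (D2). Since $f\kA f=\kO$, the unit $\mathsf{Id}\to\sG\sF$ and the counit $\sG\sH\to\mathsf{Id}$ are isomorphisms. On K--flat and K--injective complexes, respectively, they are the derived unit and counit. Hence $\sL\sF$ and $\sR\sH$ are fully faithful. The same argument, without resolutions, applies to $\tF$ and $\tH$.

(2) Apply $\sF$ to complexes termwise. Because $\sG\sF\cong\mathsf{Id}$, it takes a quasi--isomorphism to a map with cone in $\Ker\sG$. So it induces a functor to the Verdier quotient. The cone of $\sF\sG N\to N$ also lies in $\Ker\sG$, so this functor is quasi--inverse to the one induced by $\sG$. The argument is unchanged for bounded coherent complexes and for $\tG$. For Serre quotients, use that $\sG$ kills the kernel and cokernel of $\sF\sG N\to N$.

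(3) By Proposition \ref{P:flags} and (D1), the left derived functor $\sI^*$ of $N\mapsto N/\kJ N$ is left adjoint to $\sI$. For a complex of flags $N$, the unit $N\to\sI\sI^*N$ is the projection onto $N/\kJ N$. By \eqref{E:key} its kernel is
$$
\kJ N=(N_{n+1},\dots,N_{n+1}).
$$
Thus the unit is invertible exactly when $N\in\Ker\tG$. In particular, it is invertible for $N=\sI V$. By the triangle identity, $\sI$ takes the counit $\sI^*\sI V\to V$ to an isomorphism. As $\sI$ reflects isomorphisms, the counit is invertible. So $\sI$ is fully faithful with essential image $\Ker\tG$, and (D3) gives the recollement and the decompositions.

The functors $\sI,\tF,\tG,\tH$ are exact and preserve coherence, so they preserve bounded coherent cohomology. By the description of the adjoints in (D3), so do $\sI^*$ and $\sI^!$. Now use (D4).

(4) A bounded complex of vector bundles is K--flat, and $\sF$ takes it to a bounded complex of coherent modules. The rest follows from (1) and Theorem \ref{T:gldim}.

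(5) Multiplication $f\kA\otimes\kA f\to\kO$ gives a morphism $\sF\to\sH$, and hence a morphism $\theta\colon\sL\sF\to\sR\sH$. The sheaf $\kA f=\bigoplus_i(\kO:\kO_i)$ is the dual of $f\kA=\bigoplus_i\kO_i$. So $\sF\kE\to\sH\kE$ is bijective for every vector bundle $\kE$. By (D2), $\theta$ is therefore invertible on $\Perf(X)$ provided that
\begin{equation}\label{E:ext}
\kExt^p_\kO(f\kA,\kO)=0\qquad\text{for all }p\ge1.
\end{equation}
Locally $f\kA$ embeds in a free $\kO$--module of finite rank, say with quotient $T$. The sheaf in \eqref{E:ext} is then $\kExt^{p+1}_\kO(T,\kO)$. It vanishes if $X$ is Gorenstein, since the local rings have injective dimension at most one.

Conversely, $\sL\sF(\kO)\cong\sR\sH(\kO)$ implies \eqref{E:ext}. As $\kO_2$ is a summand of $f\kA$, we get $\kExt^p_\kO(\kO_2/\kO,\kO)=0$ for $p\ge2$. By Lemma \ref{L:chain}, the stalk of $\kO_2/\kO$ at a singular point $x$ is a non--zero vector space over the residue field. So $\kO_x$ has finite injective dimension.
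\end{proof}

\begin{remark}
The proof of (3) follows the usual pattern for an idempotent ideal \cite{cps,minors}, with \eqref{E:key} taking the place of the projectivity or flatness of $\kJ$. The decompositions in \cite[Theorems 3.2 and 6.5]{bdg} are printed without the tildes on $\sF$ and $\sH$. We have stated the intended version, which is that of \cite[Theorem 5.1 and Corollary 6.6]{bdg}. Note also that (3) and Theorem \ref{T:gldim} give $\gldim(Q)\le n$.
\end{remark}

\begin{remark}
As in \cite{bdg}, smoothness of the resolution in (4) means finite global dimension. For varieties, Kuznetsov \cite{ku} asks for an admissible embedding into the derived category of a smooth variety. When $X$ is projective over a perfect field, such an embedding follows from (3) and two results of Orlov \cite{or2}. First, $D^b(Q\md)$ is admissible in the derived category of a smooth projective scheme, because $Q$ is finite dimensional of finite global dimension. Second, this property passes from the components of a semi--orthogonal decomposition of a proper dg--enhanced category to the whole category. Here $D^b(\Coh(\bbX))$ is proper by the adjunctions in (3).
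\end{remark}

\section{Applications to generation and tilting}

Put $d=\gldim(Q)$. Following \cite{rou}, let $\langle T\rangle_m$ denote the objects built from $T$ by finite sums, shifts, summands and at most $m-1$ cones. An extension of an object of $\langle T\rangle_a$ by an object of $\langle T\rangle_b$ lies in $\langle T\rangle_{a+b}$.

\begin{theorem}\label{T:rouquier}
Suppose that $D^b(\Coh(\tX))=\langle\widetilde{\kF}\rangle_m$. Put $\kF=\nu_*\widetilde{\kF}$ and $\kS=\bigoplus_{k=1}^n\kO_k/(\kO_k:\tO)$. Then
$$
D^b(\Coh(X))=\langle\kF\oplus\kO_Z\rangle_{n+m}=\langle\kF\oplus\kS\rangle_{d+m+1}.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}(2) and Proposition \ref{P:flags}, every object is isomorphic to $N_1$ for a bounded complex $N$ of coherent flags. Consider the filtration $N_1\supseteq\dots\supseteq N_{n+1}$. The last term is a complex of $\tO$--modules, so it lies in $\langle\kF\rangle_m$. Each step $N_k/N_{k+1}$ is a complex of $\bO_k$--modules. It is therefore isomorphic to a finite sum of shifts of residue fields of $Z_k$, and lies in $\langle\kO_Z\rangle_1$. This proves the first equality.

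By \eqref{E:key} we have $N_1/N_{n+1}=\sG(N/\kJ N)$ and $\sG(Q)=\kR_1/\kR_{n+1}=\kS$. For a Noetherian ring $Q$ of global dimension $d$ one has $D^b(Q\md)=\langle Q\rangle_{d+1}$, see \cite[Proposition 7.4]{rou} and \cite{kk}. Hence $N_1/N_{n+1}\in\langle\kS\rangle_{d+1}$, which proves the second equality.
\end{proof}

\begin{remark}
If $\tX$ is a smooth quasi--projective curve over a field, one can take $m=2$ by \cite{or1}. This gives the bound $\min(n+1,d+2)$ of \cite{bdg} for the Rouquier dimension of $D^b(\Coh(X))$.
\end{remark}

\begin{theorem}\label{T:tilting}
Let $X$ be projective over a field $\kk$, and suppose that $\tX$ is a disjoint union of $t$ copies of $\mathbb P^1_\kk$. Then
$$
D^b(\Coh(\bbX))\simeq D^b(\Lambda\md)
$$
for a finite dimensional quasi--hereditary $\kk$--algebra $\Lambda$ with $\gldim(\Lambda)\le d+2$.

Consequently, $D^b(\Lambda\md)$ is a recollement of $D^b(Q\md)$ and $D^b(\Coh(\tX))$, and the inclusion $\Perf(X)\subset D^b(\Coh(X))$ factors as a full embedding into $D^b(\Lambda\md)$ followed by a Verdier localization.
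\end{theorem}

\begin{proof}
We use the tilting object of \cite{bdg}. The bundle $\kB=\kO_{\tX}(-1)\oplus\kO_{\tX}$ has no higher self--extensions and generates $D^b(\Coh(\tX))$ as a thick subcategory \cite{be}. Since $d<\infty$, the module $Q$ has the same properties in $D^b(Q\md)$. By Theorem \ref{T:main}(3), the object
$$
\kH=Q[-1]\oplus\tF\kB
$$
generates $D^b(\Coh(\bbX))$, neither summand has higher self--extensions, and $\Hom(\tF\kB,Q[p])=0$ for all $p$.

The natural map $\tF\kB\to\tH\kB$ is bijective on the last component, so its kernel and its cokernel $W$ are finite dimensional $Q$--modules. The kernel is zero, since $\tF\kB=\kB^{\oplus(n+1)}$ is torsion free. By adjunction $\Hom(Q,\tH\kB[p])=0$ for all $p$. Therefore
$$
\Hom(Q[-1],\tF\kB[p])\cong\Hom(Q,W[p]),
$$
which is $W$ for $p=0$ and zero otherwise. So $\kH$ is a generator with $\Hom(\kH,\kH[p])=0$ for $p\ne0$. By Keller's theorem \cite{kel}, such an object identifies $D^b(\Coh(\bbX))$ with the category of perfect complexes over
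$$
\Lambda=\End(\kH)^{\mathrm{op}}=
\begin{pmatrix}Q&*&*\\0&\kk^t&*\\0&0&\kk^t\end{pmatrix}.
$$

This algebra arises from $Q$ by twice passing from an algebra $B$ to $B'=\left(\begin{smallmatrix}B&U\\0&S\end{smallmatrix}\right)$ with $S$ semi--simple. Let $\varepsilon$ be the unit of $S$. Then $B'\varepsilon B'=B'\varepsilon$ is a heredity ideal with quotient $B$, so $B'$ is quasi--hereditary if $B$ is. Moreover, $B=B'(1-\varepsilon)$ is projective over $B'$, so every $B$--module has projective dimension at most $\gldim(B)$ over $B'$. The simple $B'$--modules which are not $B$--modules are summands of $B'\varepsilon/U$, and $U$ is a $B$--module. Hence $\gldim(B')\le\gldim(B)+1$.

Thus $\Lambda$ is quasi--hereditary of global dimension at most $d+2$, and every object of $D^b(\Lambda\md)$ is perfect. The remaining assertions follow from Theorem \ref{T:main}.
\end{proof}

\end{document}
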